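\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\begin{document}
\title{Convergent continued fractions for the density matrix of a discrete quantum system
strongly coupled to a thermal reservoir}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The density matrix of a finite quantum system in a thermal reservoir of oscillators is obtained from a
terminating matrix continued fraction, with an error bound that is proved for any coupling strength. For
analytic reservoirs whose correlations decay faster than $t^{-2}$, accuracy $\varepsilon$ up to time $T$
requires matrices of order $\exp[O(\ln^{2/3}(T/\varepsilon))]$ only. This is less than any power of
$T/\varepsilon$. For decay as $t^{-2}$ the order is polynomial, and for slower decay it is
$\exp[O(\ln^{3}(T/\varepsilon))]$. Lower bounds for a driven two-level system show that neither the
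exponent $2/3$ nor the exponent $3$ can be reduced.
\end{abstract}

\section{Introduction}

The evolution of a quantum system that is linearly coupled to harmonic oscillators is given by a
time-ordered exponential \cite{FEY}, which is hard to evaluate outside the weak-coupling regime. Van
Wonderen and Suttorp \cite{WON} converted it into an infinite sum over Kraus matrices, each of them an
infinite matrix continued fraction. They had to assume that these fractions converge, and they doubted
that computations at strong coupling are feasible. Continued fractions also arise from the hierarchical
equations of Tanimura and Kubo \cite{TAN,XU}, whose truncations can be unstable \cite{DUN,KRU}. Vadimov
\cite{VAD} proved spectral convergence of suitably terminated hierarchies, and Zhang and Cai \cite{ZHA}
bounded the truncation error of a related hierarchy on a fixed time interval.

The practical question is how many auxiliary matrices, $D$ say, are needed to reach accuracy $\varepsilon$
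up to time $T$. Vilkoviskiy and Abanin \cite{VIL} obtained $D\sim T^4/\varepsilon^2$ for an Ohmic reservoir
at zero temperature. They asked what happens at finite temperature and for other spectral densities, and
in particular whether a super-Ohmic reservoir allows subpolynomial $D$. The number of exponentials that
represent the reservoir correlations is by now well understood \cite{HUA}. For the complete problem, the
best general bound known to us is Trowbridge's \cite{TRO} running time
$\exp[O(\ln^3(T/\varepsilon))]$, which he reduces to a polynomial for gapped reservoirs at zero
temperature.

In section 2 we write both the exact evolution and a truncated hierarchy as sums of diagrams. In section 3
we introduce a truncation that sets a separate limit for each time scale of the reservoir, and we bound
its error. It follows that the associated continued fractions converge on the entire right half-plane
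whenever the reservoir correlations are integrable.

In section 4 we turn to analytic reservoirs with correlations of order $t^{-p}$. With
$\Lambda=\log_2(2T/\varepsilon)$ we find
\begin{equation}
\ln D\le C\times
\begin{cases}
\Lambda^{2/3} & \text{if } p>2\,,\\
\Lambda^{2/3}+(\Lambda\ln 2T)^{1/2} & \text{if } p=2\,,\\
\Lambda^{3} & \text{if } 0<p<2\,.
\end{cases}
\label{main}
\end{equation}
The first line covers super-Ohmic reservoirs at zero temperature, as well as Drude and Brownian reservoirs
at any nonzero temperature. The second covers the Ohmic reservoir with exponential cutoff at all
temperatures. The third has the same form as the bound of \cite{TRO}. In section 5 we prove lower bounds
that match the first and third lines.

We work under three assumptions. (i) The system has finite dimension $d$ and a Hamiltonian $H_S(t)$ that
may depend on time. (ii) The interaction is a finite sum $\sum_\alpha V_\alpha\otimes U_\alpha$ of
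Hermitian potentials, with $\|V_\alpha\|\le1$ and $U_\alpha$ linear in the ladder operators. (iii) The
initial state is a product $\rho_S\otimes\rho_R$, with $\rho_R$ thermal at inverse temperature
$\beta\le\infty$. The correlation functions
$c_{\alpha\alpha'}(t)=\mathrm{Tr}_R[U_\alpha(t)U_{\alpha'}\rho_R]$ are either bounded or, as in the Drude
model, locally $L^1$ limits of bounded ones under removal of a cutoff.

No smallness of the coupling is required anywhere. Constants $C,C_1,\ldots$ may depend on the reservoir,
including its coupling strength and temperature, but not on $T$ or $\varepsilon$. We thus replace the
fractions of \cite{WON} by a single finite one with controlled error, and we answer the question of
\cite{VIL} on subpolynomial size in the affirmative.

\section{Truncated hierarchy}

Let $V^L_\alpha$ and $V^R_\alpha$ stand for multiplication by $V_\alpha$ from the left and from the right,
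and put $V^\times_\alpha=V^L_\alpha-V^R_\alpha$. Superoperators carry the norm induced by the trace norm.
By Wick's theorem one has $\rho_S(t)=\Phi(t)\rho_S$, with \cite{FEY,WON}
\begin{equation}
\Phi(t)={\cal U}(t)\,{\cal T}\exp\Big\{-\sum_{\alpha\alpha'}\int_0^t\!{\rm d}u\int_0^u\!{\rm d}v\,
V^\times_\alpha(u)\big[c_{\alpha\alpha'}(u-v)V^L_{\alpha'}(v)
-c^*_{\alpha\alpha'}(u-v)V^R_{\alpha'}(v)\big]\Big\}\,.
\label{exact}
\end{equation}
Here ${\cal U}(t)$ is the free evolution of the system, time arguments refer to the interaction picture,
and ${\cal T}$ orders superoperators chronologically.

We split the correlation functions into a finite sum of exponentials and a remainder,
\begin{equation}
c_{\alpha\alpha'}(t)=\sum_l a_{\alpha\alpha',l}\,{\rm e}^{-\zeta_lt}+\delta c_{\alpha\alpha'}(t)\,,
\qquad t>0\,,\quad {\rm Re}\,\zeta_l>0\,.
\label{split}
\end{equation}
The splitting is arbitrary, and the finite sum need not describe a physical reservoir. To each pair
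$(l,\alpha)$ belong two \emph{modes} $k=(l,\alpha,\pm)$, with
\begin{align}
\gamma_{(l,\alpha,+)}&=\zeta_l\,, &
{\cal A}_{(l,\alpha,+)}&=\sum_{\alpha'}a_{\alpha\alpha',l}V^L_{\alpha'}\,, &
{\cal B}_k&=-V_\alpha^\times\,,\nonumber\\
\gamma_{(l,\alpha,-)}&=\zeta_l^*\,, &
{\cal A}_{(l,\alpha,-)}&=-\sum_{\alpha'}a^*_{\alpha\alpha',l}V^R_{\alpha'}\,, &
g_k&=2\sum_{\alpha'}|a_{\alpha\alpha',l}|\,.
\end{align}
Thus $\|{\cal A}_k\|\,\|{\cal B}_k\|\le g_k$. We abbreviate $\gamma_k'={\rm Re}\,\gamma_k$.

The exponent in (\ref{exact}) is now an integral over \emph{arcs}. A \emph{regular} arc $a=(k,v,u)$, with
$0<v<u<t$, consists of the vertices ${\cal A}_k(v)$ and ${\cal B}_k(u)$ and the factor
${\rm e}^{-\gamma_k(u-v)}$. It is said to be open between $v$ and $u$, and its weight is
$w(a)=g_k{\rm e}^{-\gamma'_k(u-v)}$. The terms with $\delta c$ or $\delta c^*$ define \emph{residual} arcs
$(\alpha,\alpha',\pm,v,u)$ of weight $2|\delta c_{\alpha\alpha'}(u-v)|$. Their total weight is
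\begin{equation}
\eta(t)=4\sum_{\alpha\alpha'}\int_0^t{\rm d}x\,(t-x)\,|\delta c_{\alpha\alpha'}(x)|\,.
\end{equation}
A \emph{diagram} $\Gamma$ is a finite set of arcs. Its value ${\cal D}(\Gamma)$ is ${\cal U}(t)$ times the
time-ordered product of its vertices and factors, and its weight $w(\Gamma)$ is the product of the weights
of its arcs. Writing $\int{\rm d}\Gamma=\sum_{q\ge0}(1/q!)\int{\rm d}a_1\cdots{\rm d}a_q$, we have
\begin{equation}
\Phi(t)=\int{\rm d}\Gamma\,{\cal D}(\Gamma)\,.
\label{series}
\end{equation}
The series converges absolutely, because $\|{\cal D}(\Gamma)\|\le w(\Gamma)$.

Unitarity of the joint evolution enters our argument through a single inequality, which also underlies the
error bounds of \cite{MAS,LIU}. For every fixed diagram $\Delta$ with distinct vertex times,
\begin{equation}
\Big\|\int{\rm d}\Gamma\,{\cal D}(\Delta\cup\Gamma)\Big\|\le w(\Delta)\,.
\label{insert}
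\end{equation}
Indeed, let ${\cal X}_1,\ldots,{\cal X}_n$ be the vertices of $\Delta$, at times $t_1<\cdots<t_n$. Apart
from the scalar factors of $\Delta$, the integral is the Wick expansion of the map
\[
\rho_S\mapsto{\rm Tr}_R\big[{\cal U}_{SR}(t,t_n){\cal X}_n\cdots
{\cal X}_1{\cal U}_{SR}(t_1,0)(\rho_S\otimes\rho_R)\big]\,,
\]
where ${\cal U}_{SR}$ is the joint evolution. This evolution preserves the trace norm, and the partial
trace does not increase it. Each vertex is a combination of left and right multiplications, so its bound
holds on the joint space as well. Hence (\ref{insert}) follows. It survives the removal of a cutoff, since
the series is continuous in $c\in L^1(0,t)$.

Next, let ${\cal N}$ be a finite set of vectors $n=(n_k)$ of nonnegative integers that contains $0$, and
let $D=|{\cal N}|$. The truncated hierarchy \cite{TAN} reads
\begin{equation}
\dot\rho_n=-i[H_S(t),\rho_n]-\sum_kn_k\gamma_k\,\rho_n+\sum_k{\cal A}_k\rho_{n-e_k}
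+\sum_k(n_k+1){\cal B}_k\rho_{n+e_k}\,,\qquad n\in{\cal N}\,,
\label{heom}
\end{equation}
where $e_k$ is a unit vector and $\rho_n=0$ for $n\notin{\cal N}$. Initially $\rho_0=\rho_S$ and all other
$\rho_n$ vanish. We define $\tilde\Phi(t)\rho_S=\rho_0(t)$.

Iterating (\ref{heom}) in its last two terms gives a sum over paths in ${\cal N}$ from $0$ to $0$. A step
${\cal A}_k$ opens an arc and a step ${\cal B}_k$ closes one. The factor $n_k+1$ counts the open arcs that
can be closed, and the damping distributes itself over the arcs. Therefore
\begin{equation}
\tilde\Phi(t)=\int{\rm d}\Gamma\,F(\Gamma)\,{\cal D}(\Gamma)\,.
\label{trunc}
\end{equation}
Here $F(\Gamma)=1$ if $\Gamma$ has only regular arcs and if, at every time, the numbers $n_k$ of its open
arcs form a vector in ${\cal N}$. Such a diagram is called \emph{allowed}. All other diagrams are
\emph{forbidden} and have $F(\Gamma)=0$.

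\section{Continued fractions}

The usual truncation limits $\sum_kn_k$. Long arcs can then use up the whole allowance, which leaves the
fast modes badly truncated for a long time. We prevent this by reserving an additional allowance for each
faster time scale.

Fix a unit of time, a horizon $T=2^N$ with integer $N\ge0$, and a number $L\ge0$. Give each mode any
\emph{cost} $\theta_k\ge1$. The \emph{class} $j_k$ of the mode is the least $j\in\{0,\ldots,N\}$ for which
$2^j\gamma_k'\ge2\theta_k$. If there is no such $j$, the mode is called \emph{slow} and we put $j_k=N$.
Arcs inherit cost and class from their mode. With $\tau_k=\min(T,1/\gamma'_k)$ we define
\begin{equation}
W_j=2^{j+3}\sum_{k:\,j_k=j}g_k\tau_k{\rm e}^{2\theta_k}\,,\qquad b_j=W_j+\ln4\,,\qquad
B_j=L+\sum_{j'=j}^Nb_{j'}\,,
\end{equation}
and we choose
\begin{equation}
{\cal N}=\Big\{n:\ \sum_{k:\,j_k\ge j}\theta_kn_k\le B_j\ \text{ for } j=0,\ldots,N\Big\}\,.
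\label{set}
\end{equation}
\emph{For this truncation, any splitting (\ref{split}), and any $H_S(t)$, one has}
\begin{equation}
\|\tilde\Phi(t)-\Phi(t)\|\le(1+{\rm e}^{-L})^{\lceil t/T\rceil}\,{\rm e}^{\eta(t)}-1\,.
\label{bound}
\end{equation}
\emph{The bound holds for $t\le T$. If no mode is slow, it holds for all $t\ge0$.}

Since $d$ does not occur in (\ref{bound}), the bound remains valid when an ancilla is added. For
$L\to\infty$ it reduces to an estimate of the type found in \cite{MAS}.

The proof of (\ref{bound}) has three steps. It combines inclusion--exclusion with a count of trees, tools
that are familiar from cluster expansions \cite{KOT,HAS}.

In step one we remove the quantum evolution from the problem. Put
\[
\hat F(\Delta)=\sum_{E\subset\Delta}(-1)^{|\Delta|-|E|}F(E)\,,\qquad\text{so that}\qquad
F(\Gamma)=\sum_{\Delta\subset\Gamma}\hat F(\Delta)\,.
\]
As $|\hat F(\Delta)|\le2^{|\Delta|}$, we may rearrange (\ref{trunc}) into
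\begin{equation}
\tilde\Phi(t)=\int{\rm d}\Delta\,\hat F(\Delta)\int{\rm d}\Gamma\,{\cal D}(\Delta\cup\Gamma)\,.
\end{equation}
The empty $\Delta$ contributes $\Phi(t)$. To all other terms we apply (\ref{insert}). Adding a residual
arc to $\Delta$ only changes the sign of $\hat F(\Delta)$, so these arcs sum to ${\rm e}^{\eta(t)}$. We
obtain
\begin{equation}
\|\tilde\Phi(t)-\Phi(t)\|\le Z\,{\rm e}^{\eta(t)}-1\,,\qquad
Z=\int_{\rm regular}{\rm d}\Delta\,|\hat F(\Delta)|\,w(\Delta)\,.
\label{Z}
\end{equation}

Subsets of allowed diagrams are allowed. Hence a diagram is forbidden precisely if it contains a minimal
forbidden diagram. Suppose that an arc $a\in\Delta$ lies in no minimal forbidden subset of $\Delta$. Then
$F(E\cup\{a\})=F(E)$ for all $E\subset\Delta$, and $\hat F(\Delta)=0$. Only unions of minimal forbidden
diagrams can thus contribute to $Z$.

In step two we show that such unions are costly. Let $\Sigma$ be minimal forbidden. It violates
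(\ref{set}) at some time $t_\Sigma$, and by minimality all of its arcs are open at that time. Let $j_0$ be
the lowest class in $\Sigma$, and $x_j$ the total cost of its arcs of class $j$.

For $j'\ge j_0$, the arcs of class above $j'$ form a proper subset of $\Sigma$, which is allowed. So
$\sum_{j>j'}x_j\le B_{j'+1}$ for $j_0\le j'<N$, and the violated condition must have an index of at most
$j_0$. Since $B_j$ decreases with $j$, this gives $\sum_{j\ge j_0}x_j>B_{j_0}$. Subtraction yields
\begin{equation}
\sum_{j=j_0}^{j'}x_j\ge\sum_{j=j_0}^{j'}b_j+L\,\delta_{j'N}\,,\qquad j_0\le j'\le N\,.
\label{chain}
\end{equation}

The intervals $[m2^j,(m+1)2^j)$ that meet $[0,t)$ will be called \emph{cells} of class $j$. Under
inclusion they form $\lceil t/T\rceil$ binary trees, whose roots have class $N$. Let $\Delta$ be a union
of minimal forbidden diagrams. For each minimal forbidden $\Sigma\subset\Delta$ we mark the cells of
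classes $j_0,\ldots,N$ that contain $t_\Sigma$. The marked cells form a set ${\cal F}$ that contains the
parent of each of its members other than a root. Every arc of $\Delta$ meets a marked cell of its own
class.

Take the leaves of ${\cal F}$ one after another. Climb from each leaf, and stop just below the first cell
that has been visited before, or else at the root. This partitions ${\cal F}$ into paths. A leaf is the
lowest cell marked by some $\Sigma$, so the path starting there consists of cells that contain $t_\Sigma$,
and (\ref{chain}) applies to it.

For a cell $I$ of class $j(I)$, let $x(I)$ be the total cost of those arcs of $\Delta$ that have class
$j(I)$ and meet $I$. Let $\nu(a)$ be the number of cells of its own class that an arc $a$ meets, and let
$R({\cal F})$ be the number of marked roots. Adding (\ref{chain}) over the paths, we get
\begin{equation}
\sum_{a\in\Delta}\theta_a\nu(a)\ \ge\ \sum_{I\in{\cal F}}x(I)\ \ge\
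L\,R({\cal F})+\sum_{I\in{\cal F}}b_{j(I)}\,.
\label{energy}
\end{equation}

In step three we sum over $\Delta$. For any cell $I$ of class $j$ we have
\begin{equation}
\int_{a\text{ of class }j\text{ meeting }I}{\rm d}a\ 2w(a)\,{\rm e}^{\theta_a\nu(a)}\le W_j\,.
\label{cell}
\end{equation}
To see this, consider first a mode that is not slow. An arc of length $x$ has $\nu\le2+x/2^j$, so that
$\theta_k\nu\le2\theta_k+\gamma'_kx/2$. If it meets $I$, its starting point lies in an interval of length
$2^j+x$. Because $1/\gamma_k'=\tau_k\le2^{j-1}$, the mode contributes at most
\[
2g_k{\rm e}^{2\theta_k}\int_0^\infty{\rm d}x\,(2^j+x)\,{\rm e}^{-\gamma_k'x/2}
\le2^{j+3}g_k\tau_k{\rm e}^{2\theta_k}\,.
\]
Slow modes are admitted only for $t\le T$. Then $\nu=1$, and such a mode contributes at most
$2g_k{\rm e}^{\theta_k}T\tau_k$. This proves (\ref{cell}).

By (\ref{energy}), the integrand of $Z$ is at most
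\[
{\rm e}^{-LR({\cal F})}\prod_{I\in{\cal F}}{\rm e}^{-b_{j(I)}}
\prod_{a\in\Delta}2w(a)\,{\rm e}^{\theta_a\nu(a)}\,.
\]
For fixed ${\cal F}$ we integrate the last product over all diagrams in which every arc meets a marked
cell of its own class. By (\ref{cell}) the result is at most $\exp\sum_{I\in{\cal F}}W_{j(I)}$. Summing
over ${\cal F}$, the empty set included, we find
\begin{equation}
Z\le\sum_{\cal F}{\rm e}^{-LR({\cal F})}\,4^{-|{\cal F}|}\le(1+{\rm e}^{-L}f_N)^{\lceil t/T\rceil}\,.
\end{equation}
Here $f_j$ is the sum of $4^{-\text{size}}$ over the subtrees that contain the root of a full binary tree
of height $j$. It obeys $f_j=(1+f_{j-1})^2/4$ with $f_{-1}=0$, so $f_j\le1$ by induction. Insertion into
(\ref{Z}) completes the proof of (\ref{bound}).

Now let $H_S$ be constant, and write ${\bf G}$ for the generator of (\ref{heom}). If the $\rho_n$ are
grouped by their level $q=\sum_kn_k$, then ${\bf G}$ is block tridiagonal. Denote its diagonal blocks by
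${\bf G}_q$, and the blocks $q\to q+1$ and $q+1\to q$ by ${\bf A}_q$ and ${\bf B}_q$. As in \cite{TAN,XU},
eliminating the levels from the top down gives, for large ${\rm Re}\,z$,
\begin{align}
{\cal R}(z)&=\int_0^\infty{\rm d}t\,{\rm e}^{-zt}\,\tilde\Phi(t)\nonumber\\
&=\Big\{z-{\bf G}_0-{\bf B}_0\Big\{z-{\bf G}_1-{\bf B}_1\big\{z-{\bf G}_2-\cdots\big\}^{-1}
{\bf A}_1\Big\}^{-1}{\bf A}_0\Big\}^{-1}\,.
\label{cf}
\end{align}
The fraction terminates, and its diagonal blocks have total order $d^2D$.

Choose $T$ so large that no mode is slow, and put
$z_0={\rm e}^{-L}/T+4\sum_{\alpha\alpha'}\int_0^\infty{\rm d}t\,|\delta c_{\alpha\alpha'}(t)|$. The
right-hand side of (\ref{bound}) is then at most $(1+{\rm e}^{-L}){\rm e}^{z_0t}-1$. Hence the rational
function (\ref{cf}) has no poles for ${\rm Re}\,z>z_0$, and in that region
\begin{equation}
\Big\|{\cal R}(z)-\int_0^\infty{\rm d}t\,{\rm e}^{-zt}\,\Phi(t)\Big\|
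\le\frac{1+{\rm e}^{-L}}{{\rm Re}\,z-z_0}-\frac1{{\rm Re}\,z}\,.
\label{conv}
\end{equation}
Sums of decaying exponentials are dense in $L^1(0,\infty)$. For integrable correlations we can therefore
let $L\to\infty$ and $z_0\to0$. \emph{The fractions (\ref{cf}) then converge to the exact transformed
evolution, uniformly on each half-plane ${\rm Re}\,z\ge z_1>0$, whatever the coupling strength.} Without
integrability, (\ref{bound}) still gives convergence on every finite time interval.

\section{Density matrix}

We now estimate $D$. A reservoir is said to be of \emph{type} $p>0$ if each $c_{\alpha\alpha'}(t)$, for
$t>0$, is a finite sum of terms
\begin{equation}
{\rm e}^{-i\omega_0t}\int{\rm d}\mu(\zeta)\,{\rm e}^{-\zeta t}\,,\qquad
|\mu|\big(\{2^{-h}\le|\zeta|<2^{1-h}\}\big)\le C\min(1,2^{-ph})\quad(h\in\mathbb Z)\,.
\label{type}
\end{equation}
Here $\omega_0$ is real, and $\mu$ is a locally finite complex measure on a sector
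$|\arg\zeta|\le\phi<\pi/2$, $\zeta\ne0$. Such correlations are $O(t^{-p})$ for large $t$.

\emph{For a reservoir of type $p$, any $T=2^N$, and $0<\varepsilon\le1$, there is a hierarchy (\ref{heom})
whose size obeys (\ref{main}) and for which $\|\tilde\Phi(t)-\Phi(t)\|\le\varepsilon$ for $t\le T$. The
same modes and the same set ${\cal N}$ serve for every $H_S(t)$.}

Before giving the proof, we verify (\ref{type}) for the standard models. For a single potential with
spectral density $J$ one has
\begin{equation}
c(t)=\int_0^\infty{\rm d}\omega\,J(\omega)\left[\frac{{\rm e}^{-i\omega t}}{1-{\rm e}^{-\beta\omega}}
+\frac{{\rm e}^{i\omega t}}{{\rm e}^{\beta\omega}-1}\right]\,.
\label{corr}
\end{equation}
Take first
\begin{equation}
J(\omega)=\lambda\,\omega^s{\rm e}^{-\omega}\,,\qquad\lambda,s>0\,.
\label{ohm}
\end{equation}
Rotate the contours of the two terms in (\ref{corr}) by $-\pi/4$ and $+\pi/4$, respectively. The resulting
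densities decay exponentially at infinity. Near the origin they are $O(|\zeta|^s)$ for $\beta=\infty$ and
$O(|\zeta|^{s-1})$ otherwise. So $p=s+1$ at zero temperature and $p=s$ at nonzero temperature.

For $s=1$ and $\beta<\infty$ one can do better. Write $c(t)$ as the integral of
$\lambda\omega{\rm e}^{-|\omega|-i\omega t}/(1-{\rm e}^{-\beta\omega})$ over the real axis. Deform each
half-axis into the segment from $0$ to $-i\pi/\beta$, followed by a ray with direction
${\rm e}^{-i\pi/4}$ or ${\rm e}^{-3i\pi/4}$. On the segment the two densities combine into
$\lambda\omega({\rm e}^{-\omega}-{\rm e}^{\omega})/(1-{\rm e}^{-\beta\omega})=O(|\omega|)$. Hence $p=2$.

Last, let $\beta<\infty$, and let $J$ be odd and rational, free of real poles, and zero at infinity. This
includes the Drude and Brownian densities. The residue theorem gives Matsubara terms
$O(1/n)\,{\rm e}^{-2\pi nt/\beta}$ and finitely many integrals over small circles in
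${\rm Re}\,\zeta>0$. Thus (\ref{type}) holds for every $p$.

The proof of (\ref{main}) requires an exponential series for $c(t)$ in which the individual coefficients
fall off rapidly. Expansions of analytic functions in simple fractions with this property go back to Wolff
and Leont'eva \cite{LEO}. We derive the version that we need. Fix $M\ge1$, put
$m_*=\lfloor\log_2M\rfloor$, and define for $m\ge0$
\begin{equation}
x_m=\frac1{(m+1)^2}+\frac1{(|m-m_*|+1)^2}\,,\qquad y_m=2^{m-2}x_m\,,\qquad
r_m={\rm e}^{-4+x_0+\cdots+x_m}\,.
\end{equation}
Since $\sum_mx_m<\pi^2/2-1<4$, all $r_m$ are less than $1$. Since $y_m\ge2^{m-2}/(m+1)^2$, the sum
$\sum_m2^m{\rm e}^{-y_m/2}$ is bounded uniformly in $M$. All constants below are independent of $M$.

Let ${\rm Re}\,\zeta_0>0$, and introduce the variable $\xi=2(\zeta-\zeta_0)/{\rm Re}\,\zeta_0$. Let
$\mu_0$ be a finite measure on the disc $|\xi|\le r_{-1}={\rm e}^{-4}$. For $\nu=1,\ldots,2^m$ we define
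recursively
\begin{equation}
\xi_{m\nu}=r_m{\rm e}^{2\pi i\nu/2^m}\,,\qquad
a_{m\nu}=2^{-m}\sum_{n=0}^{2^m-1}\xi_{m\nu}^{-n}\int{\rm d}\mu_m\,\xi^n\,,\qquad
\mu_{m+1}=\mu_m-\sum_\nu a_{m\nu}\,\delta_{\xi_{m\nu}}\,.
\end{equation}
By discrete Fourier inversion, the moments of $\mu_{m+1}$ of order below $2^m$ vanish. Moreover, $\mu_m$
is supported in $|\xi|\le r_{m-1}$. With $\|\mu_m\|$ the total variation, we get for $m\ge1$
\[
\sum_\nu|a_{m\nu}|\le\|\mu_m\|\sum_{n=2^{m-1}}^{2^m-1}{\rm e}^{-nx_m}
\le2^m{\rm e}^{-2y_m}\|\mu_m\|\,,
\]
while $|a_{01}|\le\|\mu_0\|$. The factors $2^m{\rm e}^{-2y_m}$ are summable, so
$\|\mu_m\|\le C\|\mu_0\|$. Taylor expansion in $\xi$ then shows that
$\int{\rm d}\mu_m\,{\rm e}^{-\zeta t}\to0$. Consequently,
\begin{equation}
\int{\rm d}\mu_0\,{\rm e}^{-\zeta t}=\sum_{m\nu}a_{m\nu}{\rm e}^{-\zeta_{m\nu}t}\,,\qquad
\sum_\nu|a_{m\nu}|\le C\|\mu_0\|\,{\rm e}^{-y_m}\,,\qquad
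|\zeta_{m\nu}-\zeta_0|<\tfrac12{\rm Re}\,\zeta_0\,.
\label{wolff}
\end{equation}

Each shell $h$ of the sector in (\ref{type}) can be cut into a bounded number of pieces to which
(\ref{wolff}) applies. We obtain an exact series for $c_{\alpha\alpha'}$ whose modes fall into groups
$(h,m)$. A group has at most $C2^m$ members, and
\begin{equation}
C^{-1}2^{-h}\le\gamma_k'\le C2^{-h}\,,\qquad
\sum_{k\in(h,m)}g_k\le C\min(1,2^{-ph})\,{\rm e}^{-y_m}\,.
\label{groups}
\end{equation}

We keep the finitely many groups with $|h|+y_m\le C_1\Lambda$ and assign the others to $\delta c$. For
large enough $C_1$,
\[
\eta(T)\le T\sum_{k\ \rm omitted}g_k\tau_k
\le CT^2\sum_{|h|+y_m>C_1\Lambda}2^{-\min(p,1)|h|}\,{\rm e}^{-y_m}\le\varepsilon/3\,.
\]
With $L=\ln(3/\varepsilon)$, the error (\ref{bound}) is at most
${\rm e}^{2\varepsilon/3}-1\le\varepsilon$ for $t\le T$.

It remains to choose the costs and to count ${\cal N}$. For a mode in group $(h,m)$ we set
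\begin{equation}
\theta_k=1+\kappa\,(d_h+y_m)\,.
\end{equation}
Here $d_h=|h|$ if $p>2$, while for $p\le2$ we let $d_h$ be the distance from $h$ to $[0,N]$. The constant
$\kappa\in(0,1/6]$ is small and depends only on $p$.

The definition of the classes implies $2^{j_k}\le1+4\theta_k\tau_k$. Together with (\ref{groups}) this
gives
\begin{equation}
\sum_jW_j\le32\sum_kg_k{\rm e}^{3\theta_k}\tau_k(1+\tau_k)\le C\sum_h{\rm e}^{3\kappa d_h}\times
\begin{cases}
2^h & \text{if } h<0\,,\\
2^{(2-p)h} & \text{if } 0\le h\le N\,,\\
T^22^{-ph} & \text{if } h>N\,.
\end{cases}
\end{equation}
For small $\kappa$ the last sum is $O(1)$ if $p>2$, $O(N+1)$ if $p=2$, and $O(T^{2-p})$ if $p<2$. Since
$N+1\le\Lambda$, we have $B_0\le C\Lambda$ for $p\ge2$ and $B_0\le C(\Lambda+T^2)$ for $p<2$.

Every $n\in{\cal N}$ satisfies $\sum_k\theta_kn_k\le B_0$. Hence
$D\le{\rm e}^{B_0/M}\prod_k(1-{\rm e}^{-\theta_k/M})^{-1}$. If $K(\theta)$ denotes the number of modes of
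cost at most $\theta$, this reads
\begin{equation}
\ln D\le\frac{B_0}M+\int_0^\infty{\rm d}x\,\frac{K(Mx)}{{\rm e}^x-1}\,.
\label{count}
\end{equation}
To bound $K$, put $z=2^{m-m_*}$. Then
$y_m\ge\frac18Mz\,(|\log_2z|+1)^{-2}\ge C^{-1}M\min(z^2,z^{1/2})$, and therefore
\begin{equation}
\sum_{m:\,y_m\le y}2^m\le CM\,\psi(y/M)\,,\qquad\psi(x)=x^{1/2}+x^2\,.
\label{psi}
\end{equation}
The three cases of (\ref{main}) now follow.

For $p>2$, at most $C\theta$ shells contain modes of cost at most $\theta$. So
$K(Mx)\le CM^2x\psi(x)$, and (\ref{count}) gives $\ln D\le C(\Lambda/M+M^2)$. We take $M=\Lambda^{1/3}$.

For $p=2$, the number of such shells is at most $C(\theta+N)$. Since $\psi(x)/({\rm e}^x-1)$ is
integrable, we get $\ln D\le C(\Lambda/M+M^2+NM)$. We take for $M$ the smaller of $\Lambda^{1/3}$ and
$[\Lambda/(N+1)]^{1/2}$.

For $p<2$, we take $M=\Lambda$. By (\ref{psi}) only $O(\Lambda^2)$ modes have been kept, and each $n_k$ is
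at most $B_0$. Thus $\ln D\le C\Lambda^2\ln(1+B_0)\le C\Lambda^3$. This completes the proof of
(\ref{main}).

For a fixed, constant $H_S$ the density matrix can be found without time stepping. \emph{Given the modes,
one inversion and $O(\Lambda)$ multiplications of matrices of order $d^2D$ produce $\rho_S(t)$ to within
$2\varepsilon$, for any prescribed $t\le T/2$.} For $p>2$ the number of arithmetic operations is thus
$(T/\varepsilon)^{o(1)}$.

To prove this we use the inversion formula of Post and Widder \cite{WID}. Equip the hierarchy with the
norm $\sum_n\|\rho_n\|_1$. Then
\[
\|{\bf G}\|\le2\|H_S\|+B_0\,(2+\max_k|\gamma_k|)+\sum_kg_k={\rm e}^{O(\Lambda)}\,.
\]
For an integer $Q>T\|{\bf G}\|$, the matrix $(1-t{\bf G}/Q)^{-Q}$ is the average of
${\rm e}^{X{\bf G}}$ over a gamma-distributed time $X$ with mean $t$ and variance $t^2/Q$. Its $00$ block
is therefore the average of $\tilde\Phi(X)$.

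Differentiating (\ref{series}) and applying (\ref{insert}) to the arc that closes at the final time, we
see that $\Phi$ is Lipschitz on $[0,T]$, with constant
$2\|H_S\|+4\sum_{\alpha\alpha'}\int_0^T{\rm d}x\,|c_{\alpha\alpha'}(x)|=O(T)$. The times $X\le T$ thus
contribute an error of at most $\varepsilon+O(T^2Q^{-1/2})$. For $X>T\ge2t$ we use
\[
\|\tilde\Phi(X)-\Phi(t)\|\le2{\rm e}^{X\|{\bf G}\|}\le2{\rm e}^{T\|{\bf G}\|-Q}\,{\rm e}^{QX/2t}\,.
\]
The last exponential has average $2^Q$, so these times contribute at most
$2(2/{\rm e})^Q{\rm e}^{T\|{\bf G}\|}$. The total error is below $2\varepsilon$ for a power of two
$Q={\rm e}^{O(\Lambda)}$, and the $Q$th power is computed by repeated squaring.

\section{Lower bounds}

We take a two-level system with $V=\sigma_z$ and the spectral density (\ref{ohm}). By a \emph{linear
scheme of size $D$} we mean any method of the following form. At time $T/2$ it holds a vector of dimension
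$4D$, which depends only on the initial state and on $H_S(t)$ for $t<T/2$. Its estimate of $\rho_S(T)$ is
obtained from this vector by a linear map that depends only on $H_S(t)$ for $t>T/2$. Truncated
hierarchies, truncated pseudomode models, and matrix-product influence functionals all have this form.

\emph{Suppose that a linear scheme reproduces $\rho_S(T)$ to within $\varepsilon$ in trace norm for every
piecewise constant $H_S(t)$. Then, for all $s$ and $\beta$ and all sufficiently small $\varepsilon$,}
\begin{equation}
\ln D\ge C^{-1}\ln^{2/3}(1/\varepsilon)\qquad\text{if}\quad\ln T\ge\ln^{1/3}(1/\varepsilon)\,.
\label{low1}
\end{equation}
\emph{For a sub-Ohmic reservoir at zero temperature and all sufficiently large $T$, one has}
\begin{equation}
\ln D\ge C^{-1}\ln^3T\qquad\text{if}\quad0<s<1\,,\quad\beta=\infty\,,\quad\varepsilon\le1/12\,.
\label{low2}
\end{equation}

For $\varepsilon=1/T$, the bound (\ref{low1}) matches the first line of (\ref{main}). For fixed
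$\varepsilon$, the bound (\ref{low2}) matches the third line, and it excludes a polynomial bond dimension.
Unbounded memory of classical Gaussian dephasing has been discussed in \cite{HID}.

Both bounds follow from the rank of a table of measurement results. Start in the eigenstate $|+\rangle$ of
$\sigma_z$, and let $H_S$ consist of instantaneous pulses. Before $T/2$, an even number of $\pi$ pulses
makes $\sigma_z$ equal to $x(v)=\pm1$ at time $T/2-v$. At $T/2$, a $\pi/2$ pulse prepares
$(|+\rangle+|-\rangle)/\sqrt2$. Afterwards, an even number of $\pi$ pulses gives the coherence
$|+\rangle\langle-|$ the eigenvalues $V^L=-V^R=y(u)=\pm1$ at time $T/2+u$. From (\ref{exact}) and
(\ref{corr}) we read off
\begin{align}
2\langle+|\rho_S(T)|-\rangle&=\exp\Big\{-\chi[y]-4i\int_0^{T/2}\!{\rm d}u\int_0^{T/2}\!{\rm d}v\,
y(u)\,{\rm Im}\,c(u+v)\,x(v)\Big\}\,,\nonumber\\
\chi[y]&=2\int_0^\infty{\rm d}\omega\,J(\omega)\coth(\beta\omega/2)\,
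\Big|\int_0^{T/2}{\rm d}u\,y(u)\,{\rm e}^{i\omega u}\Big|^2\,.
\label{table}
\end{align}

Any function with values in $[-1,1]$ is a weak limit of step functions with values $\pm1$. Since $c$ is
bounded and continuous, (\ref{table}) is continuous under such limits. Furthermore, instantaneous pulses
are limits of short rectangular ones, by dominated convergence in (\ref{series}). Now take finitely many
functions $y$ and $x$ with values in $[-1,1]$, and arrange the values (\ref{table}) in a table with rows
$y$ and columns $x$. The scheme supplies a matrix of rank at most $4D$ that agrees with this table to
within $3\varepsilon$ in each entry.

To construct suitable functions, we note that ${\rm Im}\,c(t)$ does not depend on temperature and obeys
\[
{\rm Im}\,c(t)=\lambda\,\Gamma(s+1)\,{\rm Im}\,(1+it)^{-s-1}=c_0\,t^{-q}\,[1+O(1/t)]\,,
\qquad c_0\ne0\,.
\]
Here $q=s+2$ if $s$ is an odd integer, and $q=s+1$ otherwise. Take an integer $m\ge1$ and a width
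$w\ge1$. Put $K=m^2$ and $u_a=w\exp(C_2m+a/m)$ for $a=1,\ldots,K$. For large $C_2$ the intervals
$[u_a,u_a+w]$ are disjoint. We let $x$ and $y$ equal constants $x_a$ and $y_a$ on these intervals and zero
elsewhere. The phase factor in (\ref{table}) becomes $\exp(i\,y\cdot Hx)$, with
\[
H_{ab}=-4\int_{u_a}^{u_a+w}{\rm d}u\int_{u_b}^{u_b+w}{\rm d}v\ {\rm Im}\,c(u+v)\,.
\]
For suitable $C_2$ and $C_3$, independent of $m$ and $w$, the spectral norm of $H^{-1}$ and the end of the
last interval satisfy
\begin{equation}
\|H^{-1}\|\le w^{q-2}\,{\rm e}^{C_3m}\,,\qquad u_K+w\le w\,{\rm e}^{C_3m}\,.
\label{hankel}
\end{equation}

The second inequality is immediate. For the first, the asymptotic form of ${\rm Im}\,c$ gives
\[
-\frac{(u_au_b)^{q/2}}{4c_0w^2}\,H_{ab}=P_{ab}+O({\rm e}^{-C_2m})\,,\qquad
P_{ab}=\Big(2\cosh\frac{a-b}{2m}\Big)^{-q}\,.
\]
Euler's beta integral shows that the Fourier transform of $(2\cosh(x/2))^{-q}$ is
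$|\Gamma(q/2+ik)|^2/\Gamma(q)$. For any vector $z$ we thus have
\[
z^\dagger Pz=\int_{-\infty}^\infty\frac{{\rm d}k}{2\pi}\,\frac{|\Gamma(q/2+ik)|^2}{\Gamma(q)}\,
\Big|\sum_az_a{\rm e}^{ika/m}\Big|^2\ge{\rm e}^{-C_4m}\,z^\dagger z\,.
\]
In the last step we kept only $|k|\le\pi m$, and used Stirling's formula and Parseval's identity. The
constant $C_4$ depends only on $q$. The correction to $P$ has norm $O(m^2{\rm e}^{-C_2m})$, which is below
$\frac12{\rm e}^{-C_4m}$ for large $C_2$. Hence $\|H^{-1}\|\le Cu_K^qw^{-2}{\rm e}^{C_4m}$, and
(\ref{hankel}) follows.

To prove (\ref{low1}) we set $w=1$ and $\sigma=K^{-3/2}{\rm e}^{-C_3m}$. We choose
\[
y=\xi'/K\,,\qquad x=\sigma KH^{-1}\xi\,,\qquad\xi,\xi'\in\{0,1\}^K\,.
\]
Then $|x_a|\le1$ by (\ref{hankel}), and $\chi[y]\le2c(0)$. Apart from the row factors ${\rm e}^{-\chi}$,
the table has entries ${\rm e}^{i\sigma\xi'\cdot\xi}$. This is the $K$th tensor power of the matrix with
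rows $(1,1)$ and $(1,{\rm e}^{i\sigma})$, whose smaller singular value is at least $\sigma/4$. All
singular values of the table are therefore at least ${\rm e}^{-2c(0)}(\sigma/4)^K\ge{\rm e}^{-Cm^3}$.

The errors of the scheme form a matrix of norm at most $3\varepsilon\,2^K$. Take
$m=\lfloor\kappa_1\ln^{1/3}(1/\varepsilon)\rfloor$, with $\kappa_1$ a small constant. The intervals then
fit into $[0,T/2]$, and the errors are too small to lower the rank. So $4D\ge2^{m^2}$, which gives
(\ref{low1}).

To prove (\ref{low2}) we note that $q=s+1$ and that, for $s<1$ and $\beta=\infty$,
\[
\chi[y]\le2\lambda\Big(\sum_a|y_a|\Big)^2\int_0^\infty{\rm d}\omega\,\omega^s\min(w,2/\omega)^2
=Cw^{1-s}\Big(\sum_a|y_a|\Big)^2\,.
\]
We set $w=T^{1/2}$, $m=\lfloor\kappa_1\ln T\rfloor$, $Q=\lfloor w^{(1-s)/4}\rfloor$, and
$\sigma=\kappa_2w^{(s-1)/2}$. We choose
\[
y=\frac{\sigma}{KQ}\,\xi'\,,\qquad x=\frac{2\pi K}{\sigma}\,H^{-1}\xi\,,\qquad
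\xi,\xi'\in\{0,\ldots,Q-1\}^K\,.
\]
For small $\kappa_2$ we have $|y_a|\le1$ and $\chi[y]\le\ln2$. By (\ref{hankel}),
$|x_a|\le CK^{3/2}{\rm e}^{C_3m}w^{(s-1)/4}$. For small $\kappa_1$ and large $T$ this is at most $1$, and
the intervals fit into $[0,T/2]$.

After division of its rows by ${\rm e}^{-\chi}$, the table is the Fourier matrix
$\exp(2\pi i\,\xi'\cdot\xi/Q)$ of order $R=Q^K$. All its singular values equal $R^{1/2}$. Its squared
Frobenius distance from any matrix of rank at most $4D$ is thus at least $(R-4D)R$. On the other hand, the
scheme now errs by at most $6\varepsilon\le1/2$ per entry, so that $(R-4D)R\le R^2/4$. We conclude that
$4D\ge\frac34Q^{m^2}$, which gives (\ref{low2}).

\section{Conclusion}

The density matrix of a finite system in a thermal reservoir of oscillators can be computed from one
terminating continued fraction, with the error bounds (\ref{bound}) and (\ref{conv}). Strong coupling
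affects the constants in (\ref{main}), but the form of the growth is set by the decay of the reservoir
correlations. For $p>2$ the size is subpolynomial in $T/\varepsilon$, where earlier bounds were polynomial
or quasipolynomial. For a driven system in a sub-Ohmic reservoir at zero temperature, no linear scheme of
polynomial size exists.

Several questions remain open. For $p=2$, our size is subpolynomial in $1/\varepsilon$ at fixed $T$, which
improves on \cite{VIL}, and it is polynomial in $T$ also at nonzero temperature. However, our power of $T$
depends on the coupling, and we do not claim that it is smaller than the power $4$ of \cite{VIL}. For
$p<2$ at nonzero temperature, a gap is left between (\ref{main}) and (\ref{low1}). Our lower bounds concern
schemes that work for every driving, so they do not exclude better methods for one fixed Hamiltonian.
Correlated initial states, which are treated in \cite{TRO}, have not been considered.

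Finally, the map $\tilde\Phi$ conserves the trace exactly, because each ${\cal B}_k$ is a commutator, but
it is completely positive only up to the error (\ref{bound}). The constants have not been optimized and may
be large, and we have made no numerical tests of the truncation (\ref{set}).

\end{document}
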